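\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\C}{{\mathord{\mathbb C}}}
\newcommand{\Z}{{\mathord{\mathcal Z}}}
\newcommand{\Oc}{{\mathord{\mathcal O}}}
\newcommand{\X}{{\underline{X}}}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\rho_{\rm electron}}

\begin{document}

\title{\bf The free energy of matter coupled to the quantized
electromagnetic field:\\ A short proof of the lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004 Lieb and Loss bounded from below the free energy of electrons and
nuclei in non-relativistic QED, after subtraction of the Planck free energy,
with an error proportional to the number of electrons. They also gave a much
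easier argument whose error is proportional to the volume of the container.
We show that the easier argument suffices. The partition function is dominated
by a sum of partition functions of the same system, in each of which the $N$
electrons are confined to a union of at most $N$ small cubes. For such a region
an error proportional to the volume is an error proportional to $N$. The proof
is short, allows larger charges, and lowers the dependence on the ultraviolet
cutoff from $\Lambda^{8/5}$ to $\Lambda$.
\end{abstract}

\section{Introduction}

The thermodynamic limit for a quantum Coulomb system was constructed by Lieb
and Lebowitz \cite{LLeb}. One ingredient is a lower bound on the free energy
per unit volume, and without a radiation field this is quickly obtained. Half
of the kinetic energy controls the Coulomb potential, by the theorem of Dyson
and Lenard \cite{DL}, and the other half describes an ideal gas.

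With the quantized field and the electron spin included, the ground state
energy still obeys a lower bound linear in the particle numbers
\cite{LLS,BFG,FFG}. The field energy, however, is now needed to control the
term $\sigma\cdot B$. At positive temperature no fixed fraction of it can be
spared, because the photons fill a box far larger than the container $\Omega$
and their free energy has to be subtracted exactly.

Lieb and Loss \cite{LL} solved this problem and gave two lower bounds. The
easier one \cite[Theorem 5.1]{LL} borrows field energy from all of $\Omega$.
Its error is of order $\Lambda^4|\Omega|$, where $\Lambda$ is the ultraviolet
cutoff, and so it does not vanish with the density. Their main result
\cite[Theorem 3.1]{LL} has an error of order $\Lambda^{8/5}N$, where $N$ is the
number of electrons. To obtain it they assign a cube to each labeled electron
and estimate the kinetic energy cube by cube. This produces a photon
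Hamiltonian that depends on the electron coordinates, and a convexity lemma is
then used to remove the localization functions.

The purpose of this paper is to derive the main result from an estimate of the
easier kind. There are two steps.

a) If the electrons are confined to a region $\Oc$, the error is proportional
to $|\Oc|$, whatever the shape of $\Oc$ (Lemma \ref{region}).

b) The partition function is bounded by a sum over regions made of at most $N$
cubes (Lemma \ref{decomp}). The idea is to record only \emph{which cubes are
occupied}, and not which electron, or how many, each cube contains. The
resulting partition of unity preserves antisymmetry, so every term of the sum
is again a partition function of the original system.

The two steps are independent. No estimate is made in an individual cube, the
photon Hamiltonian does not involve the electron coordinates, and the
localization functions leave the argument through the min-max principle. The
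normal ordering and the matrix estimates for perturbed black-body radiation in
\cite{LL} are replaced by a comparison of oscillator frequencies
(Appendix \ref{osc}). We quote only general inequalities that \cite{LL} also
quotes, and none of the lemmas proved there.

The outline of step a) is that of \cite[sections 3 and 5]{LL}, and its energy
estimate is due to Lieb, Siedentop and Solovej \cite{LSS}. The use of
relativistic stability, and the device of scaling down the Pauli operator,
come from \cite{LLS}. Borrowing field energy locally goes back to \cite{BFG},
where a ground state bound linear in $\Lambda$ is obtained by localizing near
the nuclei. The closest precedent we know for step b) is in \cite{LLatoms},
where $N$ electrons are confined to $N$ balls, with antisymmetry preserved, at
an energy cost of order $N^2$. Members of a partition of unity are also merged
in \cite{BFLS} in order to restore a symmetry.

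The printed statement of \cite[Theorem 3.1]{LL} differs from the outcome of
its proof by a sign and by a factor $k_BT$ in one term. We recover the theorem
as proved there, with its constants, for all values of the parameters. We also
obtain it without the factor $k_BT$, as printed, except when the fine structure
constant is below $10^{-6}$ and at the same time the temperature exceeds
$10^{16}$ kelvin. Details are in section \ref{constants}.

\section{Basic Definitions}\label{defs}

The model is that of \cite{LL}. An open set $\Omega$, of arbitrary shape,
contains $N$ electrons, which are spin $1/2$ fermions with coordinates
$\X=(x_1,\dots,x_N)$. It also contains $K$ nuclei, bosons or fermions, of charge
$Z$ and of mass $M$ times the electron mass $m$, with coordinates
$R_1,\dots,R_K$. (For several species, $Z$ is the largest charge and the
nuclear partition function below is a product.) Neutrality is not required.
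The field is periodic in a cube $\mathcal U\supset\Omega$ of side $L$.

\underline{\textit{Units}}: Energy is measured in units of $2mc^2$ and length
in units of $\hbar/2mc$. The fine structure constant is $\alpha$, and
$\beta=1/k_BT$.

With $p=-i\nabla$, $P=p+\sqrt\alpha A(x)$ and $B=\mathrm{curl}\,A$, the
Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N T^P_i+T^{\rm nuc}+\alpha V_c+H_f\ ,
\end{equation}
where
\begin{gather}
T^P=(\sigma\cdot P)^2=P^2+\sqrt\alpha\,\sigma\cdot B\ ,\qquad
T^{\rm nuc}=\frac1M\sum_{j=1}^K\bigl(p_j-Z\sqrt\alpha A(R_j)\bigr)^2\ ,\\
V_c=\sum_{i<j}\frac1{|x_i-x_j|}+\sum_{i<j}\frac{Z^2}{|R_i-R_j|}
-\sum_{i,j}\frac{Z}{|x_i-R_j|}\ .
\end{gather}

Only the transverse modes with $k\in(2\pi/L)\mathbb Z^3$ and
$0<|k|\le\Lambda$ are coupled to the particles. The other modes contribute the
same factor to $\Z=\tr e^{-\beta H}$ and to $\Z_0=\tr_{\mathcal F}e^{-\beta H_f}$,
and we omit them. The remaining ones are
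$\sqrt{2/L^3}\,e\cos(k\cdot x)$ and $\sqrt{2/L^3}\,e\sin(k\cdot x)$, with one
$k$ from each pair $\pm k$ and two orthonormal vectors $e\perp k$. Call them
$u_1,\dots,u_n$, and call their frequencies $\omega_\nu=|k|\le\Lambda$. In the
Schr\"odinger representation the Fock space is $\mathcal F=L^2(\R^n,dq)$, and
\begin{equation}\label{field}
A(x)=\sqrt{4\pi}\sum_{\nu=1}^n\chi_\nu\,q_\nu\,u_\nu(x)\ ,\qquad
H_f=\frac12\sum_{\nu=1}^n\Bigl(-\frac{\partial^2}{\partial q_\nu^2}
+\omega_\nu^2q_\nu^2-\omega_\nu\Bigr)\ ,
\end{equation}
where the $\chi_\nu\in[-1,1]$ are the values of the cutoff function. For fixed
$q$, therefore, $A$ is a smooth, bounded classical field. The vector fields
$v_\nu=\omega_\nu^{-1}\mathrm{curl}\,u_\nu$ are orthonormal in
$L^2(\mathcal U)$, and
\begin{equation}\label{modes}
B(x)=\sqrt{4\pi}\sum_\nu\chi_\nu\,\omega_\nu q_\nu\,v_\nu(x)\ ,\qquad
\sum_\nu|v_\nu(x)|^2=\frac n{L^3}\ \longrightarrow\ \frac{\Lambda^3}{3\pi^2}
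\quad(L\to\infty).
\end{equation}

All Hamiltonians are defined by their quadratic forms, with Dirichlet
conditions on $\partial\Omega$. Compactly supported Lipschitz functions are a
form core for $H$, and its semiboundedness will follow from (\ref{split}). The
free energy per unit volume is
\begin{equation}
f=-k_BT\limsup_{|\Omega|\to\infty}\ \limsup_{L\to\infty}\
\frac1{|\Omega|}\ln\frac{\Z}{\Z_0}\ ,
\end{equation}
at fixed $\re=N/|\Omega|$ and $\rho_{\rm nucleus}=K/|\Omega|$. We write
$\Z_{\rm nucleus}$ for the partition function of $K$ free bosons in $\Omega$
with the mass and the number of spin states of the nuclei, and
$f_{\rm nucleus}=-k_BT\limsup|\Omega|^{-1}\ln\Z_{\rm nucleus}$.

\medskip
\quad{\bf The known inequalities:} Here $A$ is a classical field,
$|P|=\sqrt{P^2}$ is always the operator on the whole of $\R^3$, and
$[\,\cdot\,]_-\ge0$ is the negative part.
\begin{enumerate}
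\item \emph{Stability of relativistic matter.} On $\wedge^NL^2(\R^3;\C^2)$,
for all $A$ and all positions of the nuclei,
\begin{equation}\label{rel}
\kappa\sum_{i=1}^N|P_i|+V_c\ge0\ .
\end{equation}
This holds with $\kappa=\max\{64.5,\pi Z\}$ \cite{LY,LLS}, and also with
$\kappa=\frac\pi2Z+2.8\,Z^{2/3}+1.3$ \cite{LLSie}. We let $\kappa$ be either of
these numbers.

\item \emph{The Birman--Koplienko--Solomyak inequality}
\cite{BKS}, \cite[Appendix A]{LSS}. For self-adjoint operators $a,b\ge0$,
\begin{equation}\label{bks}
\tr[a-b]_-\le\tr[a^2-b^2]_-^{1/2}\ .
\end{equation}

\item \emph{The Lieb--Thirring inequality} \cite{LT}, \cite[eq.~(7)]{LSS}.
On $L^2(\R^3)$, for $U\ge0$,
\begin{equation}\label{lt}
\tr[P^2-U]_-^{1/2}\le0.06003\int U^2\ .
\end{equation}

\item \emph{The diamagnetic inequality} \cite{Simon}, \cite[section V]{LLSie}.
The kernels of $e^{-t|P|}$ and of the Dirichlet semigroup $e^{-tP^2}$ on
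$\Omega$ are bounded in absolute value by their values at $A=0$. In particular,
\begin{equation}\label{dia}
e^{-t|P|}(x,x)\le(2\pi)^{-3}\int_{\R^3}e^{-t|p|}dp=\frac1{\pi^2t^3}\ .
\end{equation}

\item \emph{The Golden--Thompson inequality} (see \cite{Hiai} for form sums).
For self-adjoint $a,b$ that are bounded below,
\begin{equation}\label{gt}
\tr e^{-(a+b)}\le\bigl\|e^{-a/2}e^{-b/2}\bigr\|_{\rm HS}^2\ ,
\end{equation}
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.
\end{enumerate}

\section{Main Theorem and Proof}\label{main}

In this section we state the lower bound and prove it, using two lemmas whose
proofs are in section \ref{regions} and Appendix \ref{osc}.

\begin{thm}[Lower bound on the free energy]\label{mainthm}
Let $C_3>0$, and assume that $C:=\kappa\alpha+C_3$ satisfies
$C\alpha\le1/(8\pi)$. Then, for all $\beta$, all $\Lambda$ and all densities,
\begin{equation}\label{mainbound}
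f\ \ge\ f_\infty+g_{\rm electron}\,\re\ ,
\end{equation}
where
\begin{align}
f_\infty&=k_BT\,\re\left\{\ln\frac{\re\,C_3^3}{16\pi(k_BT)^3}-1\right\}
+f_{\rm nucleus}\ ,\label{finfty}\\
g_{\rm electron}&=-\tfrac12C^2-\bigl(2C+\tfrac25\bigr)\Lambda\ .\label{g}
\end{align}
More generally, for every $\ell>0$ one may replace $g_{\rm electron}$ by
$3k_BT\ln\pi-E(\ell)$, where
\begin{equation}\label{E}
E(\ell)=\frac{C^2}2+\frac{8C}\ell
+\frac{(\Lambda\ell)^3}{80}\Bigl(k_BT+\frac\Lambda2\Bigr)\ .
\end{equation}
\end{thm}

{\it REMARK:\/} The bound has the structure required in \cite{LL}. The term
$f_\infty$ does not depend on $\Lambda$ and vanishes with the densities,
(\ref{g}) does not depend on the temperature or the densities, and the nuclei
carry no cutoff-dependent term, i.e., $g_{\rm nucleus}=0$. An admissible $C_3$
exists whenever $\kappa\alpha^2<1/(8\pi)$. For $\alpha=1/137$ this allows
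$Z\le380$, compared with $Z\le39$ in \cite[Theorem 3.1]{LL}. As in \cite{LL},
$g_{\rm electron}$ is negative, although the self-energy is expected to be
positive. (For a single spinless electron, the recent preprint \cite{Fu} shows
that it grows like $\Lambda^{12/7}$.) We do not address that question.

\begin{proof}
For $0<\theta\le1$, let $H^\theta$ be $H$ with $T^P$ replaced by $\theta T^P$.
Since $T^P\ge0$, we have $H\ge H^\theta$. For an open, permutation symmetric
set $\Sigma\subset\Omega^N$, let $\Z_\theta(\Sigma)$ be the partition function
of the form $H^\theta$ restricted to wave functions that vanish when
$\X\notin\Sigma$. Throughout, $L$ is larger than a threshold that depends only
on $\Lambda$.

\begin{lm}[Electrons in a given region]\label{region}
If $\Sigma\subset\Oc^N$ for an open set $\Oc\subset\Omega$, then
\begin{equation}\label{regionbound}
\frac{\Z_\theta(\Sigma)}{\Z_0}\le\Z_{\rm nucleus}\,\frac{|\Sigma|}{N!}
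\left(\frac2{\pi^2\beta^3C_3^3}\right)^{\!N}
\exp\left\{\frac{\beta C^2N}{2\theta}
+\Bigl(1+\frac{\beta\Lambda}2\Bigr)\frac{\Lambda^3|\Oc|}{80}\right\}.
\end{equation}
\end{lm}

\begin{proof}
We begin with the energy for fixed $q$ and fixed nuclei. On $L^2(\R^3;\C^2)$
put
\[
Y=T^P+\sqrt\alpha\,|B|\,1_{\R^3\setminus\Oc}\ .
\]
This operator agrees with $T^P$ on functions that vanish outside $\Oc$. It is
nonnegative, and $Y\ge P^2-\sqrt\alpha|B|1_\Oc$ because
$\sigma\cdot B\ge-|B|$. By (\ref{bks}) and (\ref{lt}), with a factor $2$ for
the spin,
\[
\tr\bigl[\sqrt{2Y}-|P|\bigr]_-\le
\tr\bigl[P^2-2\sqrt\alpha\,|B|1_\Oc\bigr]_-^{1/2}
\le8\,(0.06003)\,\alpha\int_\Oc B^2\le\frac\alpha2\int_\Oc B^2\ .
\]
By the Pauli principle, $\sum_i(\sqrt{2Y_i}-|P_i|)$ is at least minus this
trace. Also $\theta Y\ge C\sqrt{2Y}-C^2/(2\theta)$. Hence, on antisymmetric
functions that vanish outside $\Oc^N$,
\[
\theta\sum_iT_i^P\ \ge\ C\sum_i|P_i|-\frac{C^2N}{2\theta}
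-\frac{C\alpha}2\int_\Oc B^2\ .
\]
Now add the other terms of $H^\theta$, and use (\ref{rel}) and
$C\alpha\le1/(8\pi)$. For wave functions that vanish when $\X\notin\Sigma$ we
obtain
\begin{equation}\label{split}
H^\theta\ \ge\ h+G-\frac{C^2N}{2\theta}\ ,
\end{equation}
with
\[
h=C_3\sum_i|P_i|+T^{\rm nuc}\ ,\qquad
G=H_f-\frac1{16\pi}\int_\Oc B^2\ .
\]
The operator $G$ acts on the field alone. The form $h$, restricted to these
wave functions, is the direct integral over $q$ of operators $h(q)$ that act on
the particles alone.

Next we bound $\tr e^{-\beta h(q)}$, which is the product of an electronic and
a nuclear factor. By Jensen's inequality, applied to each eigenfunction, the
electronic factor is at most
\[
\tr\Bigl(1_\Sigma\,e^{-\beta C_3\sum_i|P_i|}\,1_\Sigma\Bigr)
=\frac1{N!}\sum_{s_1,\dots,s_N}\int_\Sigma
\det\Bigl(\delta_{s_is_j}\,e^{-\beta C_3|P|}(x_i,x_j)\Bigr)\,d\X\ ,
\]
where the $s_i$ are the spins. The matrix is positive semidefinite, so its
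determinant is at most the product of its diagonal entries, and these are
bounded by (\ref{dia}). The nuclear factor is a sum over permutations of
integrals of products of heat kernels, with signs in the fermionic case.
Taking absolute values and using the diamagnetic inequality bounds it by
$\Z_{\rm nucleus}$. Thus, for every $q$,
\begin{equation}\label{matter}
\tr e^{-\beta h(q)}\le\Z_{\rm nucleus}\,\frac{|\Sigma|}{N!}
\left(\frac2{\pi^2\beta^3C_3^3}\right)^{\!N}.
\end{equation}

Finally, by (\ref{gt}),
\[
\tr e^{-\beta(h+G)}\le
\iint\bigl|e^{-\beta G/2}(q,q')\bigr|^2\,\tr e^{-\beta h(q)}\,dq\,dq'
\le\tr_{\mathcal F}e^{-\beta G}\ \sup_q\,\tr e^{-\beta h(q)}\ .
\]
Inserting (\ref{matter}) and Lemma \ref{oscillators}, and recalling
(\ref{split}), we arrive at (\ref{regionbound}).
\end{proof}

To finish the proof of the theorem, apply Lemma \ref{region} to each term in
the decomposition of Lemma \ref{decomp}. There $|\Oc_S|\le N\ell^3$ and
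$\sum_S|\Sigma_S|\le(8|\Omega|)^N$. The choice $\theta=C\ell/(C\ell+8)$ gives
\[
\frac{C^2}{2\theta}+\frac{3\pi^2\theta}{\ell^2}
\le\frac{C^2}2+\frac{4C}\ell+\frac{3\pi^2C}{8\ell}
\le\frac{C^2}2+\frac{8C}\ell\ ,
\]
and therefore
\begin{equation}\label{finite}
\frac\Z{\Z_0}\le\Z_{\rm nucleus}\,\frac1{N!}
\left(\frac{16\,|\Omega|}{\pi^2\beta^3C_3^3}\right)^{\!N}e^{\beta NE(\ell)}\ .
\end{equation}
Since $N!\ge(N/e)^N$, this implies
$f\ge f_\infty+(3k_BT\ln\pi-E(\ell))\,\re$. For $\ell=4/\Lambda$ we have
$E(\ell)=\frac12C^2+(2C+\frac25)\Lambda+\frac45k_BT$. As $\frac45<3\ln\pi$,
we obtain (\ref{mainbound})--(\ref{g}).
\end{proof}

\section{Decomposition into Regions}\label{regions}

This section contains all the localization that we need.

\begin{lm}[Sum over occupied regions]\label{decomp}
For each $\ell>0$ there are finitely many open sets $\Oc_S\subset\Omega$, and
open symmetric sets $\Sigma_S\subset\Oc_S^N$, such that $|\Oc_S|\le N\ell^3$,
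$\sum_S|\Sigma_S|\le(8|\Omega|)^N$ and, for $0<\theta\le1$,
\begin{equation}\label{sum}
\Z\le e^{3\pi^2\beta\theta N/\ell^2}\sum_S\Z_\theta(\Sigma_S)\ .
\end{equation}
\end{lm}

\begin{proof}
Consider the open cubes $Q$ of side $\ell$ with centers
$c\in(\ell/2)\mathbb Z^3$. Every point lies in at most $8$ of them. Put
$\phi_Q(x)=\prod_{a=1}^3\cos(\pi(x^a-c^a)/\ell)$ in $Q$, and $\phi_Q=0$
elsewhere. Then $\sum_Q\phi_Q^2=1$ and, almost everywhere,
$\sum_Q|\nabla\phi_Q|^2=3\pi^2/\ell^2$.

For a list $I=(Q_1,\dots,Q_N)$, let $\phi_I(\X)=\prod_i\phi_{Q_i}(x_i)$, and
let $S(I)=\{Q_1,\dots,Q_N\}$ be the \emph{set} of cubes that occur in it. For
each set $S$ of at most $N$ cubes define
\begin{equation}
\Phi_S=\Bigl(\sum_{I:\,S(I)=S}\phi_I^2\Bigr)^{1/2},\quad
\Sigma_S=\{\X\in\Omega^N:\Phi_S(\X)>0\}\ ,\quad
\Oc_S=\Omega\cap\bigcup_{Q\in S}Q\ .
\end{equation}
Only finitely many $\Sigma_S$ are nonempty, since $\Omega$ is bounded. Clearly
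$\Sigma_S\subset\Oc_S^N$ and $|\Oc_S|\le N\ell^3$. For a given $\X$, at most
$8^N$ of the $\phi_I(\X)$ are nonzero. Hence $\X$ lies in at most $8^N$ of the
sets $\Sigma_S$, which gives $\sum_S|\Sigma_S|\le(8|\Omega|)^N$.

The functions $\Phi_S$ are Lipschitz and permutation symmetric, and
$\sum_S\Phi_S^2=1$. Schwarz's inequality, applied to
$\Phi_S\nabla\Phi_S=\sum_{S(I)=S}\phi_I\nabla\phi_I$, yields
\[
\sum_S|\nabla\Phi_S|^2\le\sum_I|\nabla\phi_I|^2=\frac{3\pi^2N}{\ell^2}\ .
\]
We have
$\sigma_i\cdot P_i\,\Phi_S\Psi=\Phi_S\,\sigma_i\cdot P_i\Psi
-\mathrm i\,(\sigma_i\cdot\nabla_i\Phi_S)\Psi$.
When the squared norms are summed over $S$, the cross terms cancel because
$\sum_S\Phi_S\nabla\Phi_S=0$. All other terms of $H^\theta$ commute with
$\Phi_S$. This gives the IMS estimate
\[
\sum_S(\Phi_S\Psi,\,H^\theta\,\Phi_S\Psi)\le
(\Psi,H\Psi)+\frac{3\pi^2\theta N}{\ell^2}\,\|\Psi\|^2\ .
\]
Each $\Phi_S\Psi$ is antisymmetric in the electrons and vanishes when
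$\X\notin\Sigma_S$, and the map $\Psi\mapsto(\Phi_S\Psi)_S$ is an isometry.
Consider the direct sum over $S$ of the restrictions of $H^\theta$ to
$\Sigma_S$. By the min-max principle, its $j$-th eigenvalue is at most the
$j$-th eigenvalue of $H$ plus $3\pi^2\theta N/\ell^2$. Summing the Boltzmann
factors over $j$ proves (\ref{sum}).
\end{proof}

\section{The Constants of Lieb and Loss}\label{constants}

It remains to check that Theorem \ref{mainthm} contains
\cite[Theorem 3.1]{LL}. We refer to the arXiv version of that paper. Its
hypotheses are $\alpha<1/98$ and $Z\alpha^2<\frac{39}{40}\cdot\frac1{468}$. Its
constant $C_3$, which must be positive for the statement to have a meaning, is
given by
\begin{equation}\label{C3}
C_3\alpha=\frac1{149}-\alpha^2\max\{64.5,\pi Z\}
-\frac1{149}\exp\left\{\frac{-468}{1-468Z\alpha^2}\right\}.
\end{equation}
Its conclusion is (\ref{mainbound}), with $g_{\rm electron}$ replaced by
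\begin{equation}\label{gLL}
g^{(\tau)}=-128.0032\,\Lambda^{8/5}-\frac1{(149\alpha)^2}
-\tau\,\frac{4\pi}3(468)(40)\,\Lambda^{3/5}\ .
\end{equation}

Two slips in the printed statement should be noted. First, the combination
$\re\ln\re-\re$ appears there with the sign opposite to that in (\ref{finfty}).
The final estimate in the proof in \cite{LL} has the ideal gas sign, and agrees
with (\ref{finfty}). Second, (\ref{gLL}) is printed with $\tau=1$, whereas the
proof gives $\tau=k_BT$. Indeed, this term comes from a bound on the logarithm
of the photon partition function that contains no $\beta$
\cite[Appendix C]{LL}, but it is entered in \cite[Lemma 3.2]{LL} with a factor
$\beta$. We treat both versions.

\begin{cor}\label{corLL}
Under the hypotheses just stated, $f\ge f_\infty+g^{(\tau)}\re$ holds

{\rm (i)} with $\tau=k_BT$, for all values of the parameters;

{\rm (ii)} with $\tau=1$, if $\alpha\ge10^{-6}$ or if
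$k_BT\le7600\Lambda+6\cdot10^6$.
\end{cor}

\begin{proof}
Take $\kappa=\max\{64.5,\pi Z\}$. By (\ref{C3}), $C<C_0:=1/(149\alpha)$, so
Theorem \ref{mainthm} applies. Choose $\ell=\Lambda^{-4/5}$. Since
$8C\Lambda^{4/5}\le\frac12C^2+32\Lambda^{8/5}$,
\[
E(\ell)\le C_0^2+33\,\Lambda^{8/5}+\tfrac1{80}\,k_BT\,\Lambda^{3/5}\ .
\]
As $\frac{4\pi}3(468)(40)>78000$, this proves (i), and also (ii) when
$k_BT\le7600\Lambda+6\cdot10^6$.

If $10^{-6}\le\alpha<1/98$, then $\frac25<C_0<10^4$. The arithmetic-geometric
mean inequality with weights $3/8$ and $5/8$ gives
\[
\tfrac12C_0^2+128\,\Lambda^{8/5}\ge30\,C_0^{3/4}\Lambda\ge3C_0\Lambda
\ge\bigl(2C_0+\tfrac25\bigr)\Lambda\ ,
\]
so that (\ref{g}) exceeds $g^{(1)}$.
\end{proof}

When both conditions in (ii) fail, neither the argument of \cite{LL} nor ours
establishes (\ref{gLL}) with $\tau=1$ in general, and we do not claim it. The
temperature-independent bound (\ref{g}) holds in that range as well.

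\appendix
\section{Oscillators with a softened potential}\label{osc}

The following lemma provides the cancellation of the Planck free energy used in
the proof of Lemma \ref{region}.

\begin{lm}\label{oscillators}
Let $\Oc\subset\mathcal U$ and $G=H_f-\frac1{16\pi}\int_\Oc B^2$. If $L$ exceeds
a threshold depending only on $\Lambda$, then
\begin{equation}
\tr_{\mathcal F}e^{-\beta G}\le\Z_0\,
\exp\left\{\Bigl(1+\frac{\beta\Lambda}2\Bigr)\frac{\Lambda^3|\Oc|}{80}\right\}.
\end{equation}
\end{lm}

\begin{proof}
By (\ref{modes}), the $n\times n$ matrix
$\Gamma_{\mu\nu}=\chi_\mu\chi_\nu\int_\Oc v_\mu\cdot v_\nu$ satisfies
$0\le\Gamma\le1$ and $\tr\Gamma\le n|\Oc|/L^3$. Write
$\omega=\mathrm{diag}(\omega_\nu)$. The operator $G$ is obtained from $H_f$ in
(\ref{field}) by replacing the matrix $\omega^2$ of the potential by
$\omega(1-\Gamma/2)\omega$. Let $\widetilde\omega_\nu^2$ be the eigenvalues of
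the latter. When both lists of frequencies are arranged in increasing order,
the min-max principle gives $0<\widetilde\omega_\nu\le\omega_\nu\le\Lambda$.

Since $d\ln\sinh t/d\ln t=t\coth t\le1+t$, the formula for the partition
function of an oscillator yields
\[
\frac{\tr_{\mathcal F}e^{-\beta G}}{\Z_0}
=\prod_\nu\frac{\sinh(\beta\omega_\nu/2)}{\sinh(\beta\widetilde\omega_\nu/2)}
\le\Bigl(\prod_\nu\frac{\omega_\nu}{\widetilde\omega_\nu}\Bigr)^{1+\beta\Lambda/2}
=\det\bigl(1-\Gamma/2\bigr)^{-(1+\beta\Lambda/2)/2}.
\]
By convexity, $1-y/2\ge2^{-y}$ for $0\le y\le1$, and so
$\det(1-\Gamma/2)\ge2^{-\tr\Gamma}$. The lemma follows because
$(\ln2)\,n/(2L^3)$ tends to $(\ln2)\Lambda^3/(6\pi^2)<\Lambda^3/80$.
\end{proof}

\end{document}
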